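\documentclass[12pt]{article}
\usepackage[letterpaper,margin=0.85in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Kahan Discretizations of Fast-Slow Systems with Canards\\ for the Full Range of Step Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
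\maketitle

\begin{abstract}
We consider the Kahan discretization, in its Runge-Kutta form, of an arbitrary analytic planar fast-slow system near a canard point. Maximal canards were known for this scheme for small steps, as intersections of slow manifolds. We show that, at a suitable parameter value, one analytic invariant curve passes through the fold. This holds for every sufficiently small step $k$ on the slow time scale, with no relation between $k$ and the small parameter $\epsilon\ge0$. The canard value has an expansion in $\epsilon$ and $k^2$. We also determine the logarithmic width of the parameter window of canard orbits, up to a constant factor. The result fails for $C^\infty$ vector fields and for every Runge-Kutta method of order greater than two. The proof combines a fixed point argument in an algebra of exponentials with a nonlinear Melnikov sum.
\end{abstract}

\section{Introduction}

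This paper is concerned with canards in time discretizations of planar fast-slow systems
\begin{equation}\label{ODE_intro}
x'=f(x,y,\lambda,\epsilon),\qquad y'=\epsilon g(x,y,\lambda,\epsilon).
\end{equation}
At a canard point, an attracting and a repelling branch of the critical curve meet in a fold, and the reduced flow crosses from one to the other. For small $\epsilon>0$, the two slow manifolds join into one invariant curve, a \emph{maximal canard}, at a special value of $\lambda$ \cite{BCDD,DR,KS}. We ask whether a discretization has such a curve, and for which step sizes. We write $h$ for the step on the fast time scale of \eqref{ODE_intro}, and $k=h\epsilon$ for the same step on the slow time scale.

Engel, Kuehn, Petrera and Suris \cite{EKPS} studied Kahan's method \cite{Kahan} for a family of quadratic systems. By blow-up and a Melnikov computation, they obtained an intersection of the slow manifolds for small $h$, at a parameter value $-C\epsilon+\cO(\epsilon^{3/2}h)$. They left the non-quadratic case open. The strongest later result known to us is due to Lu \cite{Lu}. It covers analytic systems and all Runge-Kutta methods of order at least two, again for small $h$. There the canard value is the zero of the distance between the slow manifolds on one section, and its shift of order $h^2\epsilon^2$ is computed. Entry-exit relations, modified equations and a geometric theory for fast-slow maps are treated in \cite{EJ,EG,JK}.

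Two questions remain after \cite{EKPS,Lu}. First, invariant curves of a map can intersect without coinciding, so an intersection is weaker than a maximal canard of a flow. Second, small $h$ means $k\ll\epsilon$, whereas an A-stable method is used in order to choose $k$ independently of $\epsilon$. For such steps the map is far from a flow. Its normal multiplier is approximately $(E+kx)/(E-kx)$, where $E=\epsilon+k^2/2$. It passes through $0$ and through $\infty$ close to the fold, and is near $-1$ elsewhere.

Our main result, Theorem~\ref{main}, settles both questions for all analytic systems with a canard point. For all small $\epsilon\ge0$ and $k>0$ there is a value
\[
\lambda_c=-C\epsilon+Dk^2+\cO\big((\epsilon+k^2)^2\big)
\]
at which the Kahan scheme has an analytic invariant curve of fixed length through the fold. In terms of $h$, the range $h\le h_0$ becomes $h\le k_0/\epsilon$. A local result cannot go further, since one step moves $x$ by about $k/2$. The value $\lambda_c$ has a complete expansion in $\epsilon$ and $k^2$, and the coefficient $D$ agrees with the one found in \cite{Lu} for small $h$. Individual canard orbits exist in a window around $\lambda_c$. This window is exponentially narrow for bounded $h$, but only algebraically narrow once $h$ reaches the order $\epsilon^{-1/2}$.

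We also show that the setting is the natural one. There is a $C^\infty$ system whose Kahan discretization has canard orbits, but no invariant canard curve for any $\lambda$. Moreover, a Runge-Kutta method whose canards have joint expansions in $\epsilon$ and $k$ has order at most two. If the order is two, its stability function is that of several equal Kahan steps.

Like Fruchard and Sch\"afke \cite{FS}, El-Rabih \cite{ER}, and El-Rabih and Sch\"afke \cite{ERS}, we solve a difference equation in the complex domain. The last two papers construct analytic canards for equations with one small parameter, which corresponds here to a fixed $h$. Our task is to obtain estimates that are uniform in $h\in(0,\infty]$. To this end we represent functions on a rhombus by exponentials with exponents on four rays, in the spirit of Leont'ev \cite{Leontev}. From \cite{EKPS} we take the invariant parabola of the model problem and the idea of a discrete Melnikov sum.

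Section~\ref{sec:cont} fixes the setting and recalls the known results. In Sections~\ref{sec:midpoint} and~\ref{sec:formal} we rewrite the scheme and compute its formal canard. The invariant curve is constructed in Sections~\ref{sec:linear} and~\ref{sec:curve}. Section~\ref{sec:melnikov} treats nearby orbits and ends with the main theorem. Section~\ref{sec:limits} contains the two negative results, one of which is proved in the Appendix. Section~\ref{sec:conclusion} lists what remains open.

\section{Canard points and known results}\label{sec:cont}

\subsection{Fast-slow systems with a canard point}

On the slow time scale $\tau=\epsilon t$, we consider the canonical form of \cite{KS},
\begin{equation}\label{normalform}
\epsilon\dot x=f=-yf_1+x^2f_2+\epsilon f_3,\qquad \dot y=g=xg_1-\lambda g_2+yg_3 .
\end{equation}
The $f_i$ and $g_i$ are real analytic functions of $(x,y,\lambda,\epsilon)$ near the origin. At the origin we have $f_1=f_2=g_1=g_2=1$ and $f_3=0$, and we set there
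\[
a_1=\partial_xf_3,\quad a_2=\partial_xf_1,\quad a_3=\partial_xf_2,\quad a_4=\partial_xg_1,\quad a_5=g_3,
\]
\begin{equation}\label{constants}
C=\tfrac18(4a_1-a_2+3a_3-2a_4+2a_5),\qquad D=\tfrac1{32}(a_2-a_3+2a_4+2a_5).
\end{equation}
The case $f=x^2-y$, $g=x-\lambda$ is called the \emph{model}.

The critical curve is a graph $y=\varphi_0(x,\lambda)=x^2(1+\cO(|x|+|\lambda|))$. For $\lambda=0$, the reduced flow on it is
\begin{equation}\label{reduced}
\dot x=\tfrac12(1+\kappa x)+\cO(x^2),\qquad \kappa=a_4+a_5+\tfrac32(a_2-a_3).
\end{equation}
Its solution $z_*(\tau)=(x_*(\tau),y_*(\tau))$ with $z_*(0)=0$ is the \emph{singular canard}.

\subsection{Maximal canards for the flow and for small steps}

By \cite[Theorem 3.1]{KS}, the slow manifolds of \eqref{normalform} coincide along a parameter curve $\lambda=-C\epsilon+\cO(\epsilon^{3/2})$. The discrete counterpart \cite[Theorem 3.11]{EKPS} concerns
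\[
f=-y+x^2+\epsilon a_1x-a_2xy,\qquad g=x-\lambda+a_5y+a_4x^2 .
\]
It states that, for $\epsilon\le\epsilon_0$ and $h\le h_0$, the slow manifolds of the Kahan map intersect precisely when $\lambda$ equals a smooth function of $\sqrt\epsilon$ of the form $-C\epsilon+\cO(\epsilon^{3/2}h)$. Its proof requires the step $h\sqrt\epsilon$ of the scaling chart to be small. We do not use either theorem below.

Slow manifolds are not unique, so a statement that singles out one value of $\lambda$ always refers to a choice of them. We will prove such a statement for an explicit choice, together with an estimate that holds for every choice.

\section{Maximal canard in discrete time for all step sizes}\label{sec:disc}

The letters $K$ and $c$ denote positive constants that may change from line to line. They, and all $\cO$-terms, are uniform in $\epsilon$ and $k$.

\subsection{Kahan discretization in midpoint form}\label{sec:midpoint}

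With $z=(x,y)$, the Runge-Kutta form \cite{CMOQ} of Kahan's method is
\begin{equation}\label{Kahan}
\epsilon\,\frac{\tilde x-x}{k}=\cK f,\qquad \frac{\tilde y-y}{k}=\cK g,\qquad
\cK f=2f\Big(\frac{z+\tilde z}2\Big)-\frac{f(z)+f(\tilde z)}2 .
\end{equation}
A pair $(z,\tilde z)$ satisfying \eqref{Kahan} is a \emph{step}, and an \emph{orbit} is a sequence of consecutive steps. For quadratic $f,g$ these are the steps of the birational Kahan map, wherever that map is defined. We allow $\epsilon=0$, which corresponds to $h=\infty$. Put
\[
E=\epsilon+\frac{k^2}2,\qquad \gamma=\frac{k^2}{2E}\in(0,1],
\]
so that $\epsilon=(1-\gamma)E$ and $k^2=2\gamma E$. We replace $y$ by the coordinate $v$ given by
\begin{equation}\label{vdef}
y=\varphi_0(x,\lambda)-\frac\epsilon2-\frac{k^2}8+Ev .
\end{equation}
For the model with $\lambda=0$, the curve $v=0$ is the invariant parabola of \cite{EKPS}, on which $\tilde x=x+k/2$. For a pair of points we write
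\[
X=\frac{x+\tilde x}2,\qquad Q=\frac{\tilde x-x}k,\qquad V=\frac{v+\tilde v}2,\qquad W=E\,\frac{\tilde v-v}k .
\]

\begin{lemma}\label{lem:midpoint}
When $X,V,\lambda,E,Q-\frac12$ and $W$ are small, \eqref{Kahan} is equivalent to
\begin{equation}\label{midpoint}
Q=\cQ(X,V,\lambda),\qquad W=\cW(X,V,\lambda).
\end{equation}
The functions $\cQ,\cW$ are real for real arguments. They are holomorphic in $(X,V,\lambda,E)$ near $0$ and in $\gamma$ near $[0,1]$, and
\begin{align}
\cQ&=\tfrac12-V+\cO(V^2,X,\lambda,E),\label{Qexp}\\
\cW&=g(X,\varphi_0,\lambda,0)-\cQ\,\partial_x\varphi_0+\cO(E)=2XV-\lambda+\cO(XV^2,X^2,X\lambda,\lambda^2,E).\label{Wexp}
\end{align}
Here $\varphi_0=\varphi_0(X,\lambda)$, and each remainder is a combination of the listed monomials with bounded holomorphic coefficients. Errors of size $\sigma|E|$ in \eqref{Kahan} give errors $\cO(\sigma)$ in \eqref{midpoint}.
\end{lemma}

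\begin{proof}
Let $Z=(z+\tilde z)/2$ and $\Delta=(\tilde z-z)/k$. As functions of $(X,Q,V,W)$, the quantities $Z$, $\Delta$, $\cK f$, $\cK g$ are even in $k$, hence holomorphic in $(E,\gamma)$. Taylor expansion gives
\begin{gather*}
Z_2=\varphi_0+E\big(V-\tfrac12+\tfrac\gamma4+\tfrac\gamma4Q^2\partial_x^2\varphi_0\big)+\cO(E^2),\qquad
\Delta_2=Q\,\partial_x\varphi_0+W+\cO(E),\\
\cK f=f(Z)-\tfrac{k^2}8\,\mathrm D^2f(Z)(\Delta,\Delta)+\cO(k^4).
\end{gather*}
Thus the first equation of \eqref{Kahan} is divisible by $E$. For bounded $Q,V,W$, the two equations become
\begin{gather}
(1-\gamma)(Q-\tfrac12)+\gamma(Q^2-\tfrac14)+(1+\cO(X,\lambda))V=\cO(X,\lambda,W)+\cO(E),\label{first}\\
W=g(X,\varphi_0,\lambda,0)-Q\,\partial_x\varphi_0+\cO(E),\notag
\end{gather}
where only the remainders $\cO(E)$ depend on $V$. At $X=V=\lambda=E=0$ they are solved by $(Q,W)=(\frac12,0)$. The Jacobi matrix in $(Q,W)$ at this point is triangular with unit diagonal, for every $\gamma$. All claims follow from the implicit function theorem and the compactness of $[0,1]$.
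\end{proof}

\begin{definition}
A \emph{canard curve} for the parameter $\lambda$ is a function $z(\tau)$, holomorphic in a disc around $0$, such that $(z(\tau-\frac k2),z(\tau+\frac k2))$ is a step whenever both points are defined.
\end{definition}

We look for canard curves close to $z_*$. With the operators
\[
\mu u(\tau)=\frac{u(\tau+\frac k2)+u(\tau-\frac k2)}2,\qquad \delta u(\tau)=\frac{u(\tau+\frac k2)-u(\tau-\frac k2)}k,
\]
and a normalization of the origin of $\tau$, the problem reads
\begin{equation}\label{functional}
\delta x=\cQ(\mu x,\mu v,\lambda),\qquad E\,\delta v=\cW(\mu x,\mu v,\lambda),\qquad \mu x(0)=0 .
\end{equation}

\subsection{The formal canard}\label{sec:formal}

\begin{proposition}\label{prop:formal}
There is a unique formal canard curve
\begin{equation}\label{series}
z=\sum_{i,j\ge0}z_{ij}(\tau)\,\epsilon^ik^{2j},\qquad \lambda=\sum_{i,j\ge0}\lambda_{ij}\,\epsilon^ik^{2j},
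\end{equation}
with $z_{00}=z_*$, $\lambda_{00}=0$ and $\mu x(0)=0$. The $z_{ij}$ are holomorphic in a common disc. Moreover, $\lambda_{10}=-C$ and $\lambda_{01}=D$.
\end{proposition}

\begin{proof}
Since $\mu$ is invertible on formal series, we may use $Z=(X,Y)=\mu z$ as the unknown. Then $\delta z=\dot Z-\frac{k^2}{12}\dddot Z+\cO(k^4)$, and \eqref{Kahan} takes the form
\[
Y=\varphi_0(X,\lambda)+A,\qquad \dot Y=g(X,Y,\lambda,0)+B .
\]
The coefficients $A_{ij}(\tau)$, $B_{ij}(\tau)$ involve only terms of total degree less than $i+j$. Write $X_{ij}=\dot x_*s$ with $s(0)=0$. Using $\ddot y_*=g_x\dot x_*+g_y\dot y_*$, we obtain
\[
\dot y_*\dot s+(1+\cO(\tau))\lambda_{ij}=-\dot A_{ij}+g_yA_{ij}+B_{ij}.
\]
In a small disc, the only zero of $\dot y_*$ is a simple zero at $0$. Hence a holomorphic solution $s$ exists, and is unique, exactly when $\lambda_{ij}=(-\dot A_{ij}+a_5A_{ij}+B_{ij})(0)$. From \eqref{reduced} and the expansion of $\cK$ we find
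\begin{align*}
A_{10}&=-\tfrac12+\tfrac14(2a_1+a_2-\kappa)\tau+\cO(\tau^2),& B_{10}(0)&=0,\\
A_{01}&=-\tfrac1{16}-\tfrac1{16}(a_4+a_5)\tau+\cO(\tau^2),& B_{01}(0)&=-\tfrac1{16}a_4+\tfrac1{12}\dddot y_*(0).
\end{align*}
As $\dddot y_*(0)=\frac14\kappa+\frac12(a_4+a_5)$, this gives $\lambda_{10}=-C$ and $\lambda_{01}=\frac1{12}\dddot y_*(0)=D$.
\end{proof}

\subsection{The linearized model problem}\label{sec:linear}

Let $\Sigma$ be the union of the four rays $[0,\infty)\,\omega$ with $\omega=\pm e^{\pm i\pi/3}$. Let $\Omega$ be the rhombus defined by the four inequalities $\re(\omega\tau)\le1$. It contains the unit disc. The function $H(p)=\max_{\tau\in\Omega}\re(p\tau)$ is subadditive, and $H(p)=|p|$ on $\Sigma$. Therefore the complex Borel measures $\nu$ on $\mathbb C$ with
\[
\|\nu\|=\int e^{H(p)}\,\rmd|\nu|(p)<\infty
\]
form a commutative unital Banach algebra $\cM$ under convolution.

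A measure $\nu\in\cM$ represents the function $\nu(\tau)=\int e^{p\tau}\rmd\nu(p)$, which is holomorphic in the interior of $\Omega$ and bounded by $\|\nu\|$. Convolution represents the product and is written as such. We write $e^{p\tau}$ for the unit mass at $p$, and $\tau$ for the measure $\rmd p/(2\pi ip^2)$ on the unit circle. Different measures can represent the same function. Operators and fixed point equations below refer to measures, while identities involving $\mu$, $\delta$ or derivatives refer to functions. A measure is called real if it is fixed by simultaneous conjugation of $p$ and of its values.

\begin{lemma}\label{lem:sweep}
There is a linear map of norm one on $\cM$ which replaces each measure by a measure on $\Sigma$ representing the same function. It preserves real measures.
\end{lemma}

\begin{proof}
The rays cut the plane into four sectors. On each closed sector, $H(p)=\re(p\tau_j)$ for a vertex $\tau_j$ of $\Omega$. For $\tau\in\Omega$, the function $p\mapsto e^{p(\tau-\tau_j)}$ is thus bounded on the sector. Let $\varpi_p$ be the harmonic measure of the sector at $p$, with $\varpi_p$ the unit mass at $p$ if $p\in\Sigma$. Poisson's formula gives
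\[
e^{p\tau}=\int_\Sigma e^{q\tau}\,e^{(p-q)\tau_j}\,\rmd\varpi_p(q).
\]
The measure $e^{(p-q)\tau_j}\rmd\varpi_p(q)$ has norm exactly $e^{H(p)}$. Integrating it against $\rmd\nu(p)$ defines the map. The construction commutes with conjugation.
\end{proof}

To define a bounded operator on $\cM$, it now suffices to prescribe images of $e^{p\tau}$, $p\in\Sigma$, that depend measurably on $p$ and have norm at most $Ke^{|p|}$. We first apply Lemma~\ref{lem:sweep} and then integrate these images.

In the next proposition $E$ and $k$ are independent complex parameters. For $M\ge1$ let
\[
\mathcal P_M=\big\{(E,k):\ 0<|E|,|k|<\tfrac18,\ \ |\arg E|,|\arg k|<\tfrac\pi{12},\ \ |k/E|\notin[1/M,M]\big\}.
\]

\begin{proposition}\label{prop:linear}
For some $M$ there are linear maps $\mathsf J,\mathsf V:\cM\to\cM$ and $\Lambda:\cM\to\mathbb C$, holomorphic and uniformly bounded for $(E,k)\in\mathcal P_M$ and real for real parameters, with the following property. For each $\nu\in\cM$ there are functions $\xi,v$, holomorphic in $|\tau|<\frac78$ and in $(E,k)$ and bounded by $K\|\nu\|$, such that for $|\tau|<\frac34$
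\[
\mu\xi=\mathsf J\nu,\quad \delta\xi=\nu,\quad \mu\xi(0)=0,\qquad\quad
\mu v=\mathsf V\nu,\quad E\,\delta v=\tau\,\mu v-\Lambda\nu+\nu .
\]
\end{proposition}

\begin{proof}
Call a pair $(P_0,P_1)$ of elements of $\cM$ \emph{compatible} if $\delta P_0=\mu P_1$. In that case
\begin{equation}\label{recover}
u(\tau):=(P_0+\tfrac k2P_1)(\tau-\tfrac k2)=(P_0-\tfrac k2P_1)(\tau+\tfrac k2)
\end{equation}
satisfies $\mu u=P_0$ and $\delta u=P_1$. So we only need suitable compatible pairs with $P_0$ and $kP_1$ bounded.

For $p\in\Sigma$ define
\begin{align*}
\mathsf Te^{p\tau}&=\frac2k\tanh\frac{kp}2\;e^{p\tau},&
\mathsf Be^{p\tau}&=\Big(\frac12\coth\frac{kp}2-\frac1{kp}\Big)e^{p\tau},\\
\mathsf P_Ee^{p\tau}&=\int_0^pe^{E(p^2-q^2)/2}\,e^{q\tau}\,\rmd q,&
\mathsf L_Ee^{p\tau}&=e^{Ep^2/2},
\end{align*}
where the integral runs along the ray. The angle between $kp$ and the imaginary axis is at least $\pi/12$, so $k\mathsf T$ and $\mathsf B$ are uniformly bounded. Since $\re(E\omega^2)\le0$, the maps $\mathsf P_E$ and $\mathsf L_E$ have norm at most one, also for $E=0$. By Cauchy's estimate for the kernels, all four maps are holomorphic in operator norm.

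The following facts are checked on $e^{p\tau}$, on which $\mu$ and $\delta$ act as $\cosh\frac{kp}2$ and $\frac2k\sinh\frac{kp}2$. The pair $(\nu,\mathsf T\nu)$ is compatible. If $U'=\nu$, then $(U+k\mathsf B\nu,\nu)$ is compatible. Finally, as functions,
\begin{equation}\label{Pidentity}
E(\mathsf P_E\chi)'=\tau\,\mathsf P_E\chi-\chi+\mathsf L_E\chi .
\end{equation}

The primitive $\nu\mapsto\int_0^\tau\nu$ is realized by the bounded operator $e^{p\tau}\mapsto\tau\int_0^1e^{sp\tau}\rmd s$. We put $\mathsf J\nu=\int_0^\tau\nu+k\mathsf B\nu-k(\mathsf B\nu)(0)$. The pair $(\mathsf J\nu,\nu)$ is compatible and yields $\xi$. To find $v$ we distinguish two cases.

If $|k/E|>M$, we solve $\chi=E\mathsf T\mathsf P_0\chi-\nu$. This is possible by a Neumann series when $M$ is large, since $\|E\mathsf T\|\le K/M$. Put $\mathsf V\nu=\mathsf P_0\chi$ and $\Lambda\nu=-\mathsf L_0\chi$. By \eqref{Pidentity} with $E=0$, we have $\tau\mathsf V\nu-\Lambda\nu+\nu=\chi+\nu=E\mathsf T\mathsf V\nu$ as functions. The pair $(\mathsf V\nu,\mathsf T\mathsf V\nu)$ yields $v$.

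If $|k/E|<1/M$, let $\mathsf W\chi\in\cM$ be the right-hand side of \eqref{Pidentity}. We solve $\chi=-\frac kE\tau\mathsf B\mathsf W\chi-\nu$, again by a Neumann series, and put
\[
\mathsf V\nu=\mathsf P_E\chi+\tfrac kE\mathsf B\mathsf W\chi,\qquad \Lambda\nu=-\mathsf L_E\chi .
\]
Then $\tau\mathsf V\nu-\Lambda\nu+\nu=\mathsf W\chi$. By \eqref{Pidentity}, the pair $(\mathsf V\nu,E^{-1}\mathsf W\chi)$ is compatible, and it yields $v$.
\end{proof}

\subsection{Rescaling and the analytic invariant curve}\label{sec:curve}

For a small constant $\rho>0$ we substitute
\begin{equation}\label{zoom}
\tau=\rho\bar\tau,\qquad x=\rho\bar x,\qquad \lambda=\rho\bar\lambda,\qquad k=\rho\bar k,\qquad E=\rho^2\bar E .
\end{equation}
These are the weights of the usual blow-up, but $\rho$ does not depend on $\epsilon$. With $\mu,\delta$ now referring to the step $\bar k$, problem \eqref{functional} becomes
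\begin{equation}\label{rescaled}
\delta\bar x=\cQ(\rho\mu\bar x,\mu v,\rho\bar\lambda),\qquad
\bar E\,\delta v=\rho^{-1}\cW(\rho\mu\bar x,\mu v,\rho\bar\lambda),\qquad \mu\bar x(0)=0 .
\end{equation}
The rescaling brings the problem close to the model. It also multiplies the ratio $k/E$ by $\rho$, so two values of $\rho$ will be enough to avoid the gap in $\mathcal P_M$.

\begin{lemma}\label{lem:fixed}
Let $\rho$ be small, $(\bar E,\bar k)\in\mathcal P_M$, and $\gamma$ near $[0,1]$. Then \eqref{rescaled} has a solution on $|\bar\tau|<\frac34$ with $|\bar x-\bar\tau/2|+|v|+|\bar\lambda|\le K\rho$. It is holomorphic in $(\bar\tau,\bar E,\bar k)$ and real for real arguments.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:linear} with the parameters $(\bar E,\bar k)$. For $\nu=(\nu_1,\nu_2)\in\cM^2$ put
\[
V=\mathsf V\nu_2,\qquad \bar\lambda=\Lambda\nu_2,\qquad \bar X=\bar\tau/2+\mathsf J(\nu_1-V),
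\]
\[
\mathcal N(\nu)=\Big(\cQ(\rho\bar X,V,\rho\bar\lambda)-\tfrac12+V,\ \ \rho^{-1}\cW(\rho\bar X,V,\rho\bar\lambda)-\bar\tau V+\bar\lambda\Big).
\]
Here $\cQ$ and $\cW$ are evaluated in $\cM$ through their power series. By \eqref{Qexp}, \eqref{Wexp} and $|E|\le\rho^2$, the map $\mathcal N$ is holomorphic on a fixed ball, with $\|\mathcal N(\nu)\|\le K(\|\nu\|^2+\rho)$. By Cauchy's estimate, its derivative is $\cO(\sqrt\rho)$ on the ball $\|\nu\|\le\sqrt\rho$. So $\mathcal N$ is a contraction of this ball. Its fixed point has norm $\cO(\rho)$, depends holomorphically on the parameters, and is real when they are.

Take $\xi$ from Proposition~\ref{prop:linear} for the measure $\nu_1-V$, and $v$ for the measure $\nu_2$. With $\bar x=\bar\tau/2+\xi$, the equation $\nu=\mathcal N(\nu)$ implies \eqref{rescaled}.
\end{proof}

The next lemma compares approximate solutions. Its proof iterates Cauchy estimates, as in Neishtadt's averaging theorem \cite{Neishtadt}. There is no condition on the ratio $\bar k/\bar E$.

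\begin{lemma}\label{lem:stable}
There is $\eta_0>0$ such that the following holds for small $\rho,|\bar E|,|\bar k|$ and $\gamma$ near $[0,1]$. Let two triples $(\bar x,v,\bar\lambda)$ be holomorphic on $|\bar\tau|\le\frac12$, with $|\bar x-\bar\tau/2|+|v|+|\bar\lambda|\le\eta_0$. Suppose that both satisfy \eqref{rescaled} up to errors at most $\sigma$. Then on $|\bar\tau|\le\frac14$ they differ by at most
\[
K\sigma+K\exp\big(-c/(|\bar E|+|\bar k|)\big).
\]
\end{lemma}

\begin{proof}
Let $(\xi,w,\ell)$ be the difference. By \eqref{Qexp} and \eqref{Wexp},
\begin{align*}
|\delta\xi|&\le K|\mu w|+K\rho(|\mu\xi|+|\ell|)+2\sigma,\\
|\bar E\,\delta w-\bar\tau\mu w+\ell|&\le K(\eta_0+\rho)(|\mu\xi|+|\mu w|+|\ell|)+2\sigma .
\end{align*}
Let $\xi_1(\bar\tau)$ be the mean of $\xi$ over the segment with end points $\bar\tau\pm\bar k/2$, so that $\xi_1'=\delta\xi$. Put
\[
N(s)=|\ell|+\max_{|\bar\tau|\le s}(|\xi|+|w|),\qquad d=L(|\bar E|+|\bar k|),
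\]
with a large constant $L$. Let $\frac14+d\le s\le\frac12$. On $|\bar\tau|\le s-d$, Cauchy's estimate bounds $\mu w-w$, $\mu\xi-\xi$, $\xi_1-\xi$ and $\bar E\delta w$ by $KN(s)/L$. Hence on this disc
\[
|\bar\tau w-\ell|\le B:=K\big((\eta_0+\rho+1/L)N(s)+\sigma\big).
\]
Evaluation at $0$ gives $|\ell|\le B$, and the maximum principle then gives $|w|\le8B$. The first inequality and $|\mu\xi(0)|\le2\sigma$ bound $\xi_1'$ and $\xi_1(0)$, and hence $\xi$, by $KB$. For small $\eta_0,\rho,1/L$ we conclude that $N(s-d)\le\frac12N(s)+K\sigma$. We iterate this $\lfloor1/(4d)\rfloor$ times.
\end{proof}

\begin{proposition}\label{prop:curve}
There are $\tau_0,E_0>0$ such that, for all $\epsilon\ge0$ and $k>0$ with $E\le E_0$, there is a real $\lambda_c(\epsilon,k)$ with a canard curve $z(\tau)$ on $|\tau|\le\tau_0$, real for real $\tau$. It has the following properties.
\begin{enumerate}
\item For each $n$, the pair $(z,\lambda_c)$ differs by $\cO(E^{n+1})$ from the sum of the terms $i+j\le n$ of \eqref{series}. Also $v(\tau)=\cO(|\tau|+E)$.
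\item For each fixed $h>0$, the function $\epsilon\mapsto\lambda_c(\epsilon,h\epsilon)$ is analytic for $\epsilon>0$ and $C^\infty$ up to $\epsilon=0$.
\item Fix $\tau_1,K_1>0$. If some $\lambda$ has a canard curve $\hat z$ with $|\lambda|+|\hat z-z_*|\le K_1E$ on $|\tau|\le\tau_1$, then $|\lambda-\lambda_c|\le Ke^{-c/(\epsilon+k)}$. Here $K,c$ depend on $\tau_1,K_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small $\rho_1$, and put $h_*=4M/\rho_1$ and $\rho_2=1/(2Mh_*)<\rho_1$. We use $\rho=\rho_1$ if $h\ge h_*$, and $\rho=\rho_2$ if $h<h_*$. Since
\[
\frac{\bar E}{\bar k}=\frac1\rho\Big(\frac1h+\frac k2\Big),
\]
we have $|\bar E/\bar k|<1/M$ in the first case, for small $k$, and $|\bar E/\bar k|>M$ in the second. Thus $(\bar E,\bar k)\in\mathcal P_M$ for all small $E$, and Lemma~\ref{lem:fixed} yields $z$ and $\lambda_c$.

For fixed $h$, this remains valid for complex $\epsilon$ in a narrow sector around the positive axis. Indeed, $E$ and $k=h\epsilon$ then have small arguments, and $\gamma=(1+2/(h^2\epsilon))^{-1}$ is near $[0,1]$. The estimates below hold on this sector as well.

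Now let $(\hat z,\lambda)$ be within $K_1|E|$ of $(z_*,0)$ on $|\tau|\le\rho$. Suppose that it satisfies \eqref{Kahan} and the normalization up to errors $\cO(E^{n+1})$, where $n\ge1$. By \eqref{vdef}, its coordinate $\hat v$ is bounded. On $|\tau|\le\rho/2$, Cauchy's estimate shows that $W$, $V-\hat v$ and $Q-\dot x_*$ are $\cO(E)$. Equation \eqref{first} then gives
\[
|\hat v|\le K|\tau|+\cO(E),\qquad\text{with $K$ independent of $K_1$ and $n$.}
\]
So if $\rho_1$ was chosen small, Lemma~\ref{lem:stable} applies to $(\hat z,\lambda)$ and $(z,\lambda_c)$ for small $E$, with $\sigma=\cO(E^n)$.

Take for $\hat z$ the truncations of \eqref{series}. As $n$ is arbitrary, we obtain the first claim with $\tau_0=\rho_2/4$. The second claim follows because an asymptotic expansion of a holomorphic function in a sector can be differentiated termwise in a smaller sector. For the third, shift $\tau$ by $\cO(E)$ to achieve $\mu\hat x(0)=0$. Then apply the same comparison to the two exact solutions, with $\rho=\frac12\min(\tau_0,\tau_1)$ and $\sigma=0$.
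\end{proof}

\subsection{Melnikov sums along the invariant curve}\label{sec:melnikov}

From now on $\epsilon$, $k$, $\lambda$ and all orbits are real. Since $x(\tau)=x_*(\tau)+\cO(E)$, the curve of Proposition~\ref{prop:curve} is a graph $\Gamma=\{v=\psi(x)\}$. The function $\psi$ is holomorphic in a fixed disc, and $\psi=\cO(|x|+E)$. We fix a small $\eta>0$ and any $r\in(0,\eta^2]$. We assume that $|\lambda|\le r^2$, and that $E$ is small in terms of $\eta$ and $r$. The constants in terms $\cO(\eta)$ do not depend on $\eta$ or $r$.

\begin{definition}
Let $\cT=\{|x|\le2r,\ |v|\le\eta\}$. A \emph{canard orbit} is a finite orbit in $\cT$, with increasing $x$, that starts in $\{x\le-r\}$ and ends in $\{x\ge r\}$.
\end{definition}

Every step in $\cT$ with $\tilde x>x$ is covered by Lemma~\ref{lem:midpoint}. To see this, evaluate the identity $f=-(1+\cO(r))(y-\varphi_0)+\cO(r\epsilon)$ at the three nodes of $\cK$. The first equation of \eqref{Kahan} becomes
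\[
(1-\gamma)Q+\gamma(1+\cO(r))Q^2=\tfrac12-\tfrac\gamma4+\cO(\eta).
\]
Since $Q>0$, we get $Q=\frac12+\cO(\eta)$. The second equation then gives $W=\cO(r)$.

Put $u=v-\psi(x)$, $U=(u+\tilde u)/2$ and $\ell=\lambda-\lambda_c$. Then $V=U+\psi(X)+\cO(k^2)$ and $W=E(\tilde u-u)/k+\cO(E)$, with remainders holomorphic in $(X,Q)$. Solving \eqref{midpoint} for $Q$ once more, we obtain the equivalent system
\begin{equation}\label{hatted}
Q=\hat\cQ(X,U,\lambda),\qquad E\,\frac{\tilde u-u}k=\hat\cW(X,U,\lambda)=\cW(X,U+\psi(X),\lambda)+\cO(E).
\end{equation}
Both functions are bounded and holomorphic on a fixed polydisc. By \eqref{Qexp} and \eqref{Wexp},
\[
\partial_U\hat\cW=2X(1+\cO(\eta))+\cO(E),\qquad \partial_X\partial_U\hat\cW=2+\cO(\eta),\qquad \partial_\lambda\hat\cW=-1+\cO(\eta)
\]
for $|X|\le3r$, $|U|\le2\eta$. The invariance of $\Gamma$ means that $\hat\cW(X,0,\lambda_c)=0$. Integrating the derivatives along the segment from $(0,\lambda_c)$ to $(U,\lambda)$, we write $\hat\cW=\frac{2E}k\alpha U-\beta\ell$. The second equation of \eqref{hatted} becomes
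\begin{equation}\label{recursion}
(1-\alpha)\tilde u=(1+\alpha)u-\frac kE\beta\ell,\qquad
\alpha=\frac{kX}E(1+\cO(\eta))+\cO(k),\quad \beta=1+\cO(\eta).
\end{equation}
This equation is exact, with coefficients that depend on $(X,U,\lambda)$. The total contraction and expansion will be measured by
\begin{equation}\label{rate}
I=\frac{2E}{k^2}\log\Big(1+\frac{r^2k^2}{E^2}\Big)=\frac1\gamma\log\Big(1+\frac{2r^2\gamma}E\Big)\ \ge\ \log\Big(1+\frac{2r^2}E\Big).
\end{equation}
The inequality holds because the middle expression decreases in $\gamma$.

\begin{proposition}\label{prop:upper}
Let $u_{\rm in}$ and $u_{\rm out}$ be the values of $u$ at the ends of a canard orbit. Then
\[
|\lambda-\lambda_c|\le K\sqrt E\,e^{-3I/4}\big(|u_{\rm in}|+|u_{\rm out}|\big).
\]
\end{proposition}

\begin{proof}
Number the points so that $|x_0|$ is minimal, and let $z_N$ be the last one. The step $(z_n,z_{n+1})$ has index $n$. We have $X_{-1}\le0\le X_0$, and the midpoints advance by $\frac k2(1+\cO(\eta))$. As $k=\sqrt{2\gamma E}$, there is $\vartheta\in[0,1]$ with
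\begin{equation}\label{alpha}
\alpha_n=\gamma(n+\vartheta)(1+\cO(\eta))+\cO(\eta\sqrt\gamma),\qquad 0\le n<N .
\end{equation}
Put
\[
m_n=\frac{1-\alpha_n}{1+\alpha_n},\qquad \Pi_n=m_0\cdots m_{n-1},\qquad w_n=\frac{\Pi_n}{1+\alpha_n},\qquad d_+=\sum_{n=0}^{N-1}\beta_nw_n .
\]
Solving \eqref{recursion} backwards gives $u_0=\Pi_Nu_{\rm out}+\frac kE\ell d_+$. The numbers $-\alpha_{-1-n}$ also have the form \eqref{alpha}. Solving forwards on the left half, we get $u_0=\Pi^-u_{\rm in}-\frac kE\ell d_-$ with analogous $\Pi^-$ and $d_-$. Therefore
\begin{equation}\label{melnikov}
\frac kE\,\ell\,(d_++d_-)=\Pi^-u_{\rm in}-\Pi_Nu_{\rm out}.
\end{equation}
Since $\frac kE\gamma^{-1/2}=\sqrt{2/E}$, it suffices to prove $d_+\ge c\gamma^{-1/2}$ and $|\Pi_N|\le Ke^{-3I/4}$.

\emph{The sum.} The weights change sign once $\alpha_n$ exceeds $1$, so we must exclude cancellation. Let $n_0$ be the first index with $\alpha_{n_0}>1$, or $n_0=N-1$ if there is none. Then $w_n\ge0$ for $n\le n_0$. By \eqref{alpha} and $\gamma\le1$, we have $\alpha_{n_0}\le2+\cO(\eta)$, and $\alpha_n\ge1-\cO(\eta)$ for $n_0<n<N$. For $\alpha_n>0$,
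\begin{equation}\label{telescope}
\frac1{1+\alpha_n}=\frac{1-|m_n|}{2\min(\alpha_n,1)} .
\end{equation}
So the tail telescopes. If it is not empty, then $|\Pi_{n_0+1}|=(\alpha_{n_0}-1)w_{n_0}$, and
\[
\sum_{n>n_0}|w_n|\le\big(\tfrac12+\cO(\eta)\big)|\Pi_{n_0+1}|\le\big(\tfrac12+\cO(\eta)\big)w_{n_0}.
\]
It follows that
\begin{equation}\label{positive}
d_+\ge\frac13\sum_{n\le n_0}w_n\ge\frac16\sum_{n}|w_n| .
\end{equation}
For $0\le n\le\frac14\gamma^{-1/2}$, formula \eqref{alpha} gives $\sum_{j<n}|\alpha_j|\le\frac14$ and $\alpha_n\le2$. Hence $n\le n_0$, $\Pi_n\ge\frac12$ and $w_n\ge\frac16$. This shows $d_+\ge\gamma^{-1/2}/72$.

\emph{The product.} For $n<\gamma^{-1/2}$ we have $|m_n|\le1+\sqrt\gamma$, so these factors have a bounded product. For the other $n$ we have $\alpha_n=\gamma(n+\vartheta)(1+\cO(\eta))$ and $\log|m_n|\le-2\alpha_n/(1+\alpha_n^2)$. The function $2\gamma t/(1+\gamma^2t^2)$ is unimodal and at most $1$, and its integral over $[0,\gamma^{-1/2}]$ is at most $1$. Comparing the sum with the integral, we get
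\[
\log|\Pi_N|\le K-(1-\cO(\eta))\,\gamma^{-1}\log(1+\gamma^2N^2).
\]
Finally, $\gamma N\ge(1-\cO(\eta))rk/E$, so the right-hand side is at most $K-\frac34I$.
\end{proof}

The exponent has the correct order.

\begin{proposition}\label{prop:lower}
There is $K_0$ such that a canard orbit exists whenever $|\lambda-\lambda_c|\le e^{-K_0I}$.
\end{proposition}

\begin{proof}
We first choose an orbit on $\Gamma$, for $\lambda=\lambda_c$, that avoids the zero and the pole of the multiplier. Along $\Gamma$, the coefficient $\alpha$ is a function of $\tau$ with derivative $\frac\gamma k(1+\cO(\eta))$. Thus each of the conditions $|\alpha\pm1|<\gamma/8$ defines an interval of length at most $k/3$. Some translate of $k\mathbb Z$ misses both intervals. It gives an orbit $z_n^\circ$ across $|x|\le\frac32r$ with $|\alpha^\circ_n\pm1|\ge\gamma/8$. We number it as before.

If some $|\alpha_n^\circ|$ is at least $\frac12$, then $rk/E\ge c$, and therefore $\gamma\ge cE$ and $I\ge c/\gamma$. In all cases we thus have $|\alpha_n^\circ\pm1|\ge cE$. We claim that
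\begin{equation}\label{growth}
\prod_{n\ge0}\max\big(1,|m_n^\circ|^{-1}\big)\le e^{KI}.
\end{equation}
A factor with $\alpha_n^\circ\notin[\frac12,2]$ has logarithm at most $K|\alpha_n^\circ|/(1+|\alpha_n^\circ|^2)$. By the integral comparison above, these logarithms sum to at most $KI$. The remaining $\alpha_n^\circ$ are at least $\gamma/2$ apart and at least $\gamma/8$ from $1$. If there are any, they contribute at most $2\sum_{1\le j\le3/\gamma}\log(K/(j\gamma))\le K/\gamma\le KI$. This proves \eqref{growth}.

Now let $|\ell|\le E^7$, and start from $(x_0,u_0)=(x_0^\circ,0)$. Suppose that an orbit has been constructed up to the index $n$, with $|x_j-x_j^\circ|,|u_j|\le E^6$. For $|U|\le E^4$, the equation $X=x_n+\frac k2\hat\cQ(X,U,\lambda)$ determines $X=X_n^\circ+\cO(E^4)$. Then $\alpha=\alpha_n^\circ+\cO(kE^3)$. The remaining equation is
\begin{equation}\label{Ueq}
(1-\alpha)U+\frac k{2E}\beta\ell=u_n .
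\end{equation}
Since $|1-\alpha|\ge cE$, it has a solution with $|U|\le E^4$, by the intermediate value theorem. The resulting step satisfies
\begin{align*}
|u_{n+1}|&\le\big(|m_n^\circ|^{-1}+KkE\big)|u_n|+KkE^{-2}|\ell|,\\
|x_{n+1}-x_{n+1}^\circ|&\le(1+Kk)|x_n-x_n^\circ|+Kk\big(|u_n|+|u_{n+1}|+|\ell|\big).
\end{align*}
There are $\cO(1/k)$ steps. By \eqref{growth}, both left-hand sides are therefore at most $KE^{-2}e^{KI}|\ell|$. By \eqref{rate}, for large $K_0$ the hypothesis $|\ell|\le e^{-K_0I}$ makes this bound at most $E^6$, and also gives $|\ell|\le E^7$. So the induction continues until $x\ge r$. The backward half is constructed in the same way.
\end{proof}

We turn to slow manifolds. A \emph{successor} of $z\in\cT$ is the end point of a step $(z,\tilde z)$ in $\cT$ with $\tilde x>x$. An \emph{attracting slow manifold} is generated by an arc in $\cT\cap\{x\le-r\}$ that joins a point to its successor. It consists of the iterates of the points of this arc, continued until they have entered $\{x>0\}$ or have no successor. A \emph{repelling slow manifold} is generated in the same way, backwards from $\{x\ge r\}$. Any common point of two such sets lies on a canard orbit.

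\begin{lemma}\label{lem:slow}
For $|\lambda|\le r^2$ there are slow manifolds $S_a(\lambda)$ and $S_r(\lambda)$ whose generating arcs depend smoothly on $\lambda$ and satisfy $|u|\le4|\ell|/r$. For $|\ell|\le c\sqrt E$, both are smoothly parametrized curves that extend across $x=0$.
\end{lemma}

\begin{proof}
We treat $S_a$; the argument for $S_r$ runs backwards in time. Let $-2r\le x\le0$. For $|U|\le2\eta$, the equation $X=x+\frac k2\hat\cQ$ determines $X(U)=x+\frac k4(1+\cO(\eta))$, with $X'(U)=\cO(k)$. It remains to solve $U-\frac k{2E}\hat\cW(X(U),U,\lambda)=u$, which is \eqref{Ueq}. Since $\partial_X\hat\cW=\cO(\eta)$ and $k^2\le2E$, the left-hand side has derivative
\[
1-\frac{kX}E(1+\cO(\eta))+\cO(\eta)\ \ge\ \frac13\Big(1+\frac{k|x|}E\Big).
\]
Hence there is at most one successor. If $|u|\le\eta/10$ and $k|\ell|\le\frac\eta{20}(E+k|x|)$, it exists and is an analytic function $F_\lambda(x,u)$, with
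\[
|\tilde u|\le7|u|+\frac{4k|\ell|}{E+k|x|}.
\]

Let $P(\tau)=(x(\tau),0)$ parametrize $\Gamma$ in the coordinates $(x,u)$, and let $x(\tau_a)=-\frac32r$. Choose a smooth $\chi:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. We generate $S_a(\lambda)$ by the arc
\[
(1-\chi(s))\,P(\tau_a+ks)+\chi(s)\,F_\lambda\big(P(\tau_a+ks-k)\big),\qquad 0\le s\le1 .
\]
It satisfies $|u|\le4|\ell|/r$, and its iterates fit together smoothly.

Let $|\ell|\le c\sqrt E$. For a step with $\alpha\le-\sqrt\gamma$, equation \eqref{recursion} and the identity \eqref{telescope} for $-\alpha$ give $|\tilde u|\le\max(|u|,|\ell|/\sqrt E)$. An orbit has at most $K\gamma^{-1/2}$ other steps starting in $\{x\le0\}$. They have $\alpha\le\frac23\sqrt\gamma$, and hence $|\tilde u|\le(1+K\sqrt\gamma)|u|+K\sqrt\gamma\,|\ell|/\sqrt E$. Altogether $|u|\le K(|u_{\rm in}|+|\ell|/\sqrt E)\le\eta/10$ for small $c$. So the iteration continues until $x>0$.
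\end{proof}

The main result now follows.

\begin{theorem}\label{main}
Consider the Kahan discretization \eqref{Kahan} of an analytic system \eqref{normalform}, with $\eta$ and $r$ as above. There are $E_0,K>0$ such that, for all $\epsilon\ge0$ and $k>0$ with $E=\epsilon+k^2/2\le E_0$, there is a value $\lambda_c(\epsilon,k)$ with the following properties.
\begin{enumerate}
\item For $\lambda=\lambda_c$ the scheme has an analytic invariant curve $\Gamma\subset\cT$, which is a graph over $|x|\le2r$. It has a parametrization $z(\tau)$, holomorphic in a disc independent of $\epsilon$ and $k$, in which the scheme acts as $\tau\mapsto\tau+k$. In the sense of Proposition~\ref{prop:curve}(3), this determines $\lambda_c$ up to $\cO(e^{-c/(\epsilon+k)})$.
\item For $|\lambda|\le r^2$, the slow manifolds $S_a(\lambda)$ and $S_r(\lambda)$ of Lemma~\ref{lem:slow} intersect if and only if $\lambda=\lambda_c$. In that case they are overlapping arcs of $\Gamma$.
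\item The series \eqref{series} in $\epsilon$ and $k^2$ are asymptotic expansions of $z$ and $\lambda_c$, uniformly in $h=k/\epsilon\in(0,\infty]$. In particular, with $C$ and $D$ from \eqref{constants},
\[
\lambda_c=-C\epsilon+Dk^2+\cO\big((\epsilon+k^2)^2\big).
\]
For each fixed $h$, the value $\lambda_c$ is a $C^\infty$ function of $\epsilon\ge0$.
\item The set $\mathcal L$ of all $|\lambda|\le r^2$ that admit a canard orbit satisfies, with $I$ from \eqref{rate},
\[
\big\{|\lambda-\lambda_c|\le e^{-KI}\big\}\ \subset\ \mathcal L\ \subset\ \big\{|\lambda-\lambda_c|\le K\sqrt E\,e^{-3I/4}\big\}.
\]
For any choice of slow manifolds, an intersection implies $\lambda\in\mathcal L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Claims 1 and 3 are Propositions~\ref{prop:formal} and~\ref{prop:curve}. Claim 4 follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.

If $S_a(\lambda)$ and $S_r(\lambda)$ intersect, there is a canard orbit with $|u_{\rm in}|,|u_{\rm out}|\le4|\ell|/r$. Proposition~\ref{prop:upper} gives $|\ell|\le8Kr^{-1}\sqrt E\,|\ell|$, so $\ell=0$ for small $E$. Conversely, if $\ell=0$, both generating arcs lie on the invariant curve $\Gamma$. Both manifolds extend across $x=0$, so they overlap. This proves claim 2.
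\end{proof}

\begin{remark}
For bounded $h$, the rate $I$ is of order $1/\epsilon$, so the window $\mathcal L$ is exponentially narrow. By \eqref{rate}, $I/\log(1/E)\to\infty$ exactly when $\gamma\to0$. Thus $\mathcal L$ is narrower than every power of $E$ exactly when $h\sqrt\epsilon\to0$. For all step sizes, every canard orbit has $\lambda=-C\epsilon+Dk^2+\cO(E^{5/4})$.
\end{remark}

\subsection{Smooth vector fields and other Runge-Kutta methods}\label{sec:limits}

Analyticity cannot be replaced by smoothness in Theorem~\ref{main}, even for fixed small $h$.

\begin{proposition}\label{prop:smooth}
Fix $h>0$. Let $q(x,\epsilon)=e^{-1/\sqrt\epsilon}\sin(8\pi x/(h\epsilon))$ for $\epsilon>0$, and $q=0$ for $\epsilon\le0$. Then $f=x^2-y$, $g=x-\lambda+q$ is a $C^\infty$ system of the form \eqref{normalform}. For small $\epsilon>0$ and $k=h\epsilon$, it has a canard orbit for every $|\lambda|\le e^{-1/\sqrt\epsilon}$. For no $|\lambda|\le r^2$ does $\cT$ contain an invariant graph over $|x|\le2r$ along which $x$ increases.
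\end{proposition}

\begin{proof}
All derivatives of $q$ tend to zero with $\epsilon$, and $q(0,\epsilon)=0$. This gives the first statement. Put $\sigma=e^{-1/\sqrt\epsilon}$. The function $q$ has period $k/4$ in $x$. So it takes the same value at all nodes of the model orbit $x_n=x_0+nk/2$, $v_n=0$. This orbit is therefore a canard orbit for $\lambda=q(x_0,\epsilon)$, which can be any value in $[-\sigma,\sigma]$.

Now take any canard orbit, numbered as before. Its $n$-th step is a step of the model with the parameter $\ell_n=\lambda-\cK q(z_n,z_{n+1})$. For the model we can take $\lambda_c=0$, $u=v$ and $\beta=1$, and we have $Q=\frac12+\cO(V)$. The derivation of \eqref{melnikov} gives $\sum w_n\ell_n=\cO(e^{-c/\epsilon})$, where the sum runs over both halves of the orbit. By \eqref{positive}, $\sum w_n\ge c\sum|w_n|\ge c$. Hence $\lambda$ and all $\ell_n$ are $\cO(\sigma)$.

Run \eqref{recursion} inwards from both ends. All products of consecutive multipliers are bounded, and the multipliers with $|x_n|\ge r/4$ have modulus at most $1-c$. So $v_n=\cO(\sigma/\epsilon)$ for $|x_n|\le2r/3$, and the weights with $|x_n|\ge r/2$ have total modulus $\cO(e^{-c/\epsilon})$. For $|x_n|\le r/2$ it follows that
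\[
x_n=x_0+nk/2+\cO(\sigma/\epsilon),\qquad \ell_n=\lambda-q(x_0,\epsilon)+\cO(\sigma^2/\epsilon^2).
\]
Consequently $\lambda=q(x_0,\epsilon)+o(\sigma)$. An invariant graph would carry canard orbits with $x_0=k/16$ and with $x_0=-k/16$. There $q=\sigma$ and $q=-\sigma$, a contradiction.
\end{proof}

Next, consider a Runge-Kutta method with a real tableau $(A,b)$, where $b^\top\mathbf 1=1$. Its nodes are $(c_i)=A\mathbf 1$, and its stability function is $R(\zeta)=1+\zeta b^\top(\mathrm{Id}-\zeta A)^{-1}\mathbf 1$. We apply it with a small step $h$ to the Li\'enard systems
\begin{equation}\label{lienard}
x'=\varphi_0(x)-y,\qquad y'=\epsilon(x-\lambda),\qquad \varphi_0=x^2+\cO(x^3)\ \text{ a real polynomial.}
\end{equation}
We say that the method has \emph{uniform canard expansions} if, for each such system, it has a formally invariant curve
\[
y=\varphi(x)=\varphi_0(x)+\sum_{j\ge1}\varphi_j(x,h)\epsilon^j\qquad\text{for}\qquad \lambda=\sum_{j\ge1}\lambda_j(h)\epsilon^j,
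\]
where $\varphi_j$ is analytic near $x=0$, and $\varphi_j,\lambda_j$ are polynomials of degree at most $j$ in $h$. This just means that both series are power series in $\epsilon$ and $k$. Kahan's method has this property by Proposition~\ref{prop:formal}. So does any method whose canard curves have expansions as in Theorem~\ref{main}(3).

\begin{theorem}\label{barrier}
If a Runge-Kutta method has uniform canard expansions, then
\[
R(\zeta)=\Big(\frac{m+(1-\theta)\zeta}{m-\theta\zeta}\Big)^m
\]
for an integer $m\ge1$ and a constant $\theta$. In particular, its order is at most two. If the order is two, then $\theta=\frac12$, and $R$ is the stability function of $m$ equal Kahan steps.
\end{theorem}

The proof is given in Appendix~\ref{app}.

\section{Conclusion}\label{sec:conclusion}

For analytic systems, the Kahan scheme has a maximal canard in the same sense as the flow: one invariant curve leads from the attracting to the repelling branch. The step only has to resolve the slow motion. Large steps shift the canard value by $Dk^2$ to leading order, and they widen the window of canard orbits. Theorem~\ref{barrier} shows that the uniform expansions are special to a narrow class of methods. This gives a precise form to the view of \cite{EKPS} that the structure of the scheme matters for canards.

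Several questions are left open. We have determined the logarithmic width of the window only up to a constant factor. We have proved smoothness of $\lambda_c$ for each fixed $h$, but not jointly in $(\epsilon,k)$. Theorem~\ref{barrier} gives a necessary condition only. Finally, the results are local and planar. It would be interesting to know how far $\Gamma$ extends along the critical curve, and whether the construction carries over to folded singularities in higher dimensions.

\appendix
\section{Order barrier for Runge-Kutta methods}\label{app}

\begin{proof}[Proof of Theorem~\ref{barrier}]
The idea is to find the test equation of Prothero and Robinson \cite{PR} inside \eqref{lienard}. Let $r_i(\zeta)$ be the entries of $\zeta b^\top(\mathrm{Id}-\zeta A)^{-1}$. Define rational functions $G_n$ by
\begin{equation}\label{Gdef}
G(\zeta,w)=\frac{\sum_ir_i(\zeta)e^{c_iw}}{e^w-R(\zeta)}=\sum_{n\ge0}G_n(\zeta)\frac{w^n}{n!}.
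\end{equation}
We first show that each $G_n$ is a polynomial in $1/\zeta$. Direct computation gives $G_0=-1$ and $G_1=-1/\zeta$. For $n\ge2$ we compare the systems \eqref{lienard} with
\[
\varphi_0=x^2\qquad\text{and}\qquad \varphi_0^*=x^2+a\,x^{2n+1}(x-1)^n .
\]
Here $a\ne0$ is so small that $\varphi_0^*$ has positive derivative on $(0,1]$. Stars refer to the second system, and $h>0$ is small.

\emph{Step 1: $\lambda^*-\lambda=\cO(\epsilon^n)$.} Give $x,\lambda$ the weight $1$ and $y,\epsilon$ the weight $2$. Then $\tilde x-x=h(x^2-y)$ and $\tilde y-y=h\epsilon(x-\lambda)$, up to terms of higher weight. The invariance equation is $\tilde y-y=\varphi(\tilde x)-\varphi(x)$. Its part of weight $3$ shows that both $\varphi$ and $\varphi^*$ begin with $x^2-\epsilon/2$.

Let $d\ge3$ be minimal such that the part $\phi$ of weight $d$ of $\varphi^*-\varphi$, or the part $\ell$ of weight $d-1$ of $\lambda^*-\lambda$, is non-zero. If $d\le2n$, the terms of weight $d+1$ in the difference of the two invariance equations give
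\[
2x\phi-\tfrac\epsilon2\,\partial_x\phi=\epsilon\ell .
\]
The highest power of $x$ shows that $\phi=0$, and then $\ell=0$. Hence $d\ge2n+1$, as required.

\emph{Step 2: continuation to $x=1$.} At order $\epsilon^j$, the invariance equation expresses $(R(h\varphi_0'(x))-1)\varphi_j$ analytically through the earlier coefficients and their derivatives. For $0<x\le1$ and small $h>0$, the factor $R(h\varphi_0'(x))-1$ is non-zero. So $\varphi_j$ extends analytically to $x=1$, and the identity $\partial_h^{j+1}\varphi_j=0$ persists. The same holds for $\varphi_j^*$. Thus $\varphi_n^*(1,h)-\varphi_n(1,h)$ is a polynomial in $h$ of degree at most $n$.

\emph{Step 3: computation of this polynomial.} Runge-Kutta methods commute with affine changes of variables. With $x=1+\epsilon\xi$ and $y=1+\epsilon(s-\frac12)$, the second system becomes
\[
\xi'=2\xi-s+\tfrac12+\epsilon\xi^2+a\epsilon^{n-1}\xi^n(1+\epsilon\xi)^{2n+1},\qquad s'=1+\epsilon\xi-\lambda^* .
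\]
The first system is the same with $a=0$ and $\lambda$ in place of $\lambda^*$. Each invariant curve gives $\xi$ as a series in $\epsilon$ whose coefficients are polynomials in $s$. For $\epsilon=0$ the method reproduces the solution $\xi=s/2$ exactly, with stages $(s+c_ih)/2$. As $R(2h)\ne1$, this is the only invariant polynomial graph, so it is the leading term of both series.

Suppose that the two series agree below the order $\epsilon^j$, where $j\le n-1$, and differ by $P(s)\epsilon^j$ at this order. By Step 1, the $s$-components of the stages agree up to $\cO(\epsilon^{j+1})$. If $j<n-1$, we get $P(s+h)=R(2h)P(s)$, so $P=0$. For $j=n-1$ we get
\[
P(s+h)=R(2h)P(s)+\frac a2\sum_ir_i(2h)\Big(\frac{s+c_ih}2\Big)^n .
\]
The unique polynomial solution is $P(s)=a2^{-n-1}\partial_p^n\big[G(2h,hp)e^{ps}\big]_{p=0}$. Comparing the two curves at $\xi=0$, we find
\[
\varphi_n^*(1,h)-\varphi_n(1,h)=-2P(0)=-a\,(h/2)^n\,G_n(2h).
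\]
By Step 2, $G_n$ is a polynomial in $1/\zeta$.

\emph{Step 4: the stability function.} Write $R=R_1^m$, with $R_1$ rational, $R_1(0)=1$ and $m$ maximal. Suppose that $R_1(\zeta_*)=1$ at a point $\zeta_*\ne0$ of the Riemann sphere. All $G_n$ are holomorphic at $\zeta_*$. So $G$ is a formal power series in $w$ and in a local coordinate at $\zeta_*$. Take the branch of $\log R_1$ that vanishes at $\zeta_*$. We may substitute $w=m\log R_1(\zeta)$ in the identity $(e^w-R)G=\sum_ir_ie^{c_iw}$, after clearing the poles of the $r_i$. The left-hand side vanishes, so
\begin{equation}\label{vanishing}
\sum_ir_i(\zeta)\,e^{mc_i\log R_1(\zeta)}=0\qquad\text{near }\zeta_* .
\end{equation}

Since $m$ is maximal, the multiplicities of the finite zeros and poles of $R_1$ have greatest common divisor $1$. Hence $\log R_1$ can be continued along some path to the branch that vanishes at $\zeta=0$. The identity \eqref{vanishing} persists along this path. But near $0$ its left-hand side is $\zeta\,b^\top\mathbf 1+\cO(\zeta^2)\not\equiv0$, a contradiction.

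So $R_1$ takes the value $1$ only at $0$, where $R_1'(0)=1/m$. It therefore has degree one, which gives the stated form of $R$. Order two requires $\theta=\frac12$. Then $\log R=\zeta+\zeta^3/(12m^2)+\cO(\zeta^5)$, which excludes order three.
\end{proof}

\end{document}
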